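\documentclass{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\title{Sharp uniform spectral gaps for Weyl chamber flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For a simple Lie group of real rank at least two we find an explicit linear form $\theta$ such that, for every cocompact lattice, the real parts of all non-zero Ruelle--Taylor resonances of the Weyl chamber flow lie in the negative root cone translated by $-\theta$. This includes all bands, all associated vector bundles, and the parameters at which the quantum-classical correspondence fails. For most classical groups we construct lattices which show that the resulting gap is optimal. The proof of the bound is a high frequency argument on Levi subgroups and uses no classification of unitary representations.
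\end{abstract}

\maketitle

\section{Introduction}

An Anosov action of $\R^n$ has a discrete set of Ruelle--Taylor resonances \cite{BGHW}. For Weyl chamber flows on compact quotients of a simple group of higher rank, Hilgert, Weich and Wolf \cite{HWW} proved that the resonance $0$ is separated from the others by a gap which does not depend on the lattice. This article is about the size of that gap.

Throughout, $G=KAN$ is a connected simple Lie group with finite center and real rank $n\ge2$, $M=Z_K(A)$, and $\G\le G$ is a torsion-free cocompact lattice. Let $\Pi=\{\alpha_1,\dots,\alpha_n\}$ be the simple restricted roots and $H_1,\dots,H_n\in\mf a$ the dual basis. For $\mu,\nu\in\mf a^*$ we write $\mu\le\nu$ if $\mu(H_j)\le\nu(H_j)$ for all $j$.

A finite dimensional unitary representation $\tau$ of $M$ defines a vector bundle over $\G\backslash G/M$ and a lift $\mathbf X^\tau$ of the right $\mf a$-action. A \emph{resonant state} of $\lambda\in\mf a_\C^*$ is a distributional section $u$ with $(\mathbf X^\tau_H+\lambda(H))u=0$ for all $H\in\mf a$, whose wavefront set annihilates the weak unstable bundle. It is in the \emph{first band} if it is invariant under the group $N_-$ opposite to $N$. The set $\sigma_{\rm RT}(\mathbf X^\tau)$ of \emph{resonances} consists of the $\lambda$ with a non-zero resonant state. Resonances for the trivial $\tau$ are called \emph{scalar}.

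The main theorem of \cite{HWW} (Theorem 5.1 there) locates scalar resonances in three steps. Those with real part in
\[
\mc F=\{\mu\in\mf a^*\mid \mu+\alpha\not\le0\text{ for all }\alpha\in\Pi\}
\]
belong to the first band. Outside an exceptional set $\mc A$, first band resonances lie in $-\sigma_Q-\rho$, where $\sigma_Q$ is the joint spectrum of the invariant differential operators on $\G\backslash G/K$. Finally, $\Re\sigma_Q\subseteq(1-2/p_K(G))\conv(W\rho)\cup W\rho$, where $p_K(G)$ is the optimal integrability exponent for $K$-finite coefficients of non-trivial irreducible unitary representations. All resonances satisfy $\Re\lambda\le0$, and this cone meets $\mc F$ in the box $\{-1<\mu(H_j)\le0\text{ for all }j\}$. Beyond this box the theorem does not restrict higher band or exceptional resonances.

To state our bound, let $\mf l_j$ be the centralizer of $H_j$ in $\mf g$, $\mf s_j$ the sum of its non-compact simple ideals, and $\mf u_j$ the sum of the positive eigenspaces of $\ad H_j$. Put
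\begin{equation}\label{eq:theta}
\begin{gathered}
\kappa_j=\frac12\min_{0\ne\eta\in\mf s_j}\tr\big(\ad H_j|_{[\eta,\mf u_j]}\big),\qquad
\kappa_j'=\max_{i\ne j}\kappa_i\frac{\langle H_j,H_j\rangle}{\langle H_i,H_j\rangle},\\
\theta=\sum_{j=1}^n\min(\kappa_j,\kappa_j')\,\alpha_j .
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:gap}
For all $\G$ and $\tau$, every non-zero $\lambda\in\sigma_{\rm RT}(\mathbf X^\tau)$ satisfies $\Re\lambda\le-\theta$.
\end{theorem}

We compute $\theta$ for all $G$ in Proposition~\ref{prop:table}. For example, $\theta(H_j)=\frac12\min(j,n+1-j)$ for $SL_{n+1}(\R)$, and the coordinates of $\theta$ for split $E_8$ are $(10,15,20,30,24,18,12,6)$. The second result says that the bound is optimal for most classical groups.

\begin{theorem}\label{thm:sharp}
Let $q\ge n\ge2$.
\begin{enumerate}
\item If $G$ is $SL_{n+1}(\R)$, $SL_{n+1}(\C)$, $SL_{n+1}(\mathbb H)$, $Sp(n,q)$, or $SO^*(4n)$ with $n\ge3$, then some $\G$ has a scalar resonance with $\Re\lambda=-\theta$. For $SU(n,q)$ and $SO^*(4n+2)$ the same holds on a line bundle.
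\item For $G=Sp_{2n}(\R)$, Theorem~\ref{thm:gap} holds with $2\theta$ in place of $\theta$, and some $\G$ has a scalar resonance with $\Re\lambda=-2\theta$.
\item Let $r\ge7$ and let $G$ be $SO_r(\C)$, or $SO_0(n,q)$ with $n+q=r$. There are lattices $\G_k$ with scalar resonances $\lambda_k\neq0$ such that $\Re\lambda_k(H_j)\to-\theta(H_j)$ for all $j\le r/2-2$. In particular $\Re\lambda_k\to-\theta$ for $SO_0(n,q)$ with $q\ge n+4$.
\end{enumerate}
\end{theorem}

In (1), (2) and the last case of (3), the $\G$-uniform gap is thus determined in every direction of the Weyl chamber. We do not determine it for the exceptional groups, for $Sp_{2n}(\C)$, for the scalar flows of $SU(n,q)$ and $SO^*(4n+2)$, or in the at most two coordinates omitted in (3). For complex groups and split simply laced groups, no argument based on unitarity alone can improve $\theta$ (Remark~\ref{rem:minimal}).

The full result, Theorem~\ref{thm:main}, also enlarges $\mc F$ to $\mc F-\theta$ and bounds $\Re\sigma_Q$ by $\conv(W(\rho-\theta))\cup W\rho$. It shows that the extremal resonance can be exceptional and invisible in $\sigma_Q$ (Example~\ref{ex:exceptional}).

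Behind Theorem~\ref{thm:gap} lies the following dichotomy. A \emph{lowest weight distribution} of weight $\xi\in\mf a_\C^*$ in a unitary representation $\pi$ is a non-zero, $M$-finite, $N_-$-invariant distribution vector $u$ with $Hu=\xi(H)u$ for $H\in\mf a$.

\begin{theorem}\label{thm:dichotomy}
Let $u$ be a lowest weight distribution of weight $\xi$ and $1\le j\le n$. Then $\Re\xi(H_j)\ge0$. If the $\mf l_j$-module generated by $u$ is infinite dimensional, then $\Re\xi(H_j)\ge\kappa_j$.
\end{theorem}

\textbf{Methods and related results:}

An infinite dimensional $\mf l_j$-module contains vectors of arbitrarily high frequency, and $H_j$ has the same eigenvalue on all of them. This eigenvalue must therefore obey a high frequency bound, given by half an unstable Jacobian. Bounds of this form are known for contact Anosov flows and normally hyperbolic trapped sets \cite{Tsu,NZ}. The use of vectors microlocalized in the dual of a Lie algebra follows the point of view of \cite{NV}. A relative of Theorem~\ref{thm:dichotomy} for $p$-adic $GL_n$ is Bernstein's inequality for derivatives of unitary representations \cite{Ber}.

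The closest earlier work concerns the decay of matrix coefficients. Optimal integrability exponents were found for many groups by Howe, Li, Li--Zhu and Loke--Savin \cite{How,Li,LZ,LS}, and for classical groups $\theta$ is the rate suggested by Howe's theory of rank. Oh \cite{Oh} proved pointwise decay for linear groups; for real groups her rate $\Theta$ is the half sum of a strongly orthogonal system of roots. Our argument gives pointwise decay with rate $\theta$ (Remark~\ref{rem:minimal}). One has $\theta=\Theta$ for $SL_{n+1}(\R)$ and $\theta=2\Theta$ for $Sp(n,q)$. For split $E_8$, with roots of squared length $2$, one has $\|\theta\|^2=30$ and $\|\Theta\|^2=4$. Since $\theta$ is valid for all finite covers, the known bounds can be better for some linear groups. We state Theorem~\ref{thm:main} so that they can be combined with $\theta$, and we use Oh's bound for $Sp_{2n}(\R)$.

The extremal resonances come from theta series, following Kazhdan \cite{Kaz} and Borel--Wallach \cite[Ch.~VIII]{BW}, and for orthogonal groups from the method of Burger--Li--Sarnak \cite{BLS}. For the existence of a uniform gap in products without property (T), which is a different question, see \cite{BDGG}.

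\section{Preliminaries}

\subsection{Semisimple Lie groups}
We write $\Sigma\supset\Sigma^+$ for the restricted roots, $m_\alpha=\dim\mf g_\alpha$, $\rho=\frac12\sum_{\alpha>0}m_\alpha\alpha$, $W$ for the Weyl group and $B$ for the Killing form. The coroots are $\alpha^\vee\in\mf a$, and $\varpi_j$ is the basis dual to the $\alpha_j^\vee$. Numbering and coordinates $e_i$ are those of Bourbaki. Each $H_j$ is a positive combination of simple coroots, and $\langle H_i,H_j\rangle>0$. For $i\ne j$,
\begin{equation}\label{eq:proj}
H_i-\frac{\langle H_i,H_j\rangle}{\langle H_j,H_j\rangle}H_j\in\sum_{k\ne j}\R_{\ge0}\,\alpha_k^\vee ,
\end{equation}
because the left side is a fundamental coweight of $\Sigma_j=\{\alpha\in\Sigma\mid\alpha(H_j)=0\}$.

\subsection{Resonances and quantum spectrum}
We regard resonant states as vector valued $M$-equivariant distributions on $\G\backslash G$, on which $G$ acts by right translation $R$. Let ${}^\G E_\nu$ be the joint eigenspace on $\G\backslash G/K$ with Harish-Chandra parameter $\nu$, so that $\sigma_Q=\{\nu\mid{}^\G E_\nu\ne0\}$. Let $\mc A$ be the set of $\lambda$ for which $(\lambda+\rho)(\alpha^\vee)$ is a negative integer for some $\alpha\in\Sigma^+$.

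\begin{proposition}[{\cite[Sections 3 and 4]{HWW}}]\label{prop:HWW}\leavevmode
\begin{enumerate}
\item Every resonance of every $\mathbf X^\tau$ satisfies $\Re\lambda\le0$.
\item If $u$ is a resonant state of $\lambda$ and $\alpha\in\Sigma^+$, then $\mc U_{-\alpha}u=(Y\mapsto Yu)$, $Y\in\mf g_{-\alpha}$, is a resonant state of $\lambda+\alpha$ for $\tau\otimes\mf g_{-\alpha}^*$.
\item For $N_-$-invariant solutions of the eigenvalue equations the wavefront condition is automatic.
\item For $\lambda\notin\mc A$ the space of scalar first band states is isomorphic to ${}^\G E_{-\lambda-\rho}$.
\item If $\nu\in\sigma_Q$, then $-\bar\nu\in W\nu$.
\end{enumerate}
\end{proposition}

Since $\sigma_Q$ is stable under $W$ and complex conjugation, (5) gives $\sigma_Q=-\sigma_Q$. Hence by (4),
\begin{equation}\label{eq:quantum}
\nu\in\sigma_Q,\ \Re\nu\text{ dominant}\quad\Longrightarrow\quad\nu-\rho\text{ is a scalar resonance.}
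\end{equation}

\subsection{Gap weights and matrix coefficients}\label{sec:gapweights}
\begin{definition}
We call $\zeta\in\mf a^*$ a \emph{gap weight} if $\Re\xi\ge\zeta$ for the weight $\xi$ of every lowest weight distribution in every non-trivial irreducible unitary representation of $G$.
\end{definition}

\begin{proposition}\label{prop:decay}
$\zeta$ is a gap weight if and only if every $K$-finite matrix coefficient $c$ of every non-trivial irreducible unitary representation satisfies an estimate
$|c(e^H)|\le C(1+\|H\|)^de^{-\zeta(H)}$ on the closed positive Weyl chamber.
\end{proposition}
\begin{proof}
This combines three standard results on a Harish-Chandra module. The estimates hold if and only if $\Re\xi\ge\zeta$ for all leading exponentials $e^{-\xi(H)}$ of its matrix coefficients \cite[Theorem~8.47]{Kna}. These $\xi$ are the minimal $\mf a$-weights of the $\mf n_-$-invariant functionals on the module \cite[Theorem~6.16]{HS}. Such functionals extend continuously to the smooth vectors \cite{Cas}.
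\end{proof}

The coordinatewise maximum of two gap weights is a gap weight. By \cite[Theorem~8.48]{Kna}, $2\rho/p_K(G)$ is a gap weight. By \cite[Theorem~1.1]{Oh}, the above coefficients of $Sp_{2n}(\R)$ are $O(e^{-(1-\varepsilon)(e_1+\dots+e_n)(H)})$ for all $\varepsilon>0$. So $e_1+\dots+e_n$ is a gap weight for this group.

\subsection{Homogeneous seminorms}
Let $U$ be a simply connected nilpotent group whose Lie algebra is graded by positive integers, with dilations $\delta_t$, $t>0$. For $f\in C_c^\infty(U)$ let $f_t\,dx$ be the image of $f\,dx$ under $\delta_t$. We call a seminorm $p$ on $C_c^\infty(U)$ \emph{$s$-homogeneous} if it is continuous, invariant under left translations, and $p(f_t)=t^{-s}p(f)$. Then $p(g*f)\le\|g\|_{L^1}p(f)$. The following lemma is a version of Calder\'on's reproducing formula.

\begin{lemma}\label{la:seminorm}
If $s<0$, every $s$-homogeneous seminorm vanishes. If $s\ge0$, there are $\chi\in C_c^\infty(U)$ and $k\in\mathbb N$ such that
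\[
p(f)\le C_\Omega\|f\|_{C^k}\,p(\chi)
\]
for all $s$-homogeneous $p$ and all $f$ supported in a compact set $\Omega$, with $C_\Omega$ independent of $p$.
\end{lemma}
\begin{proof}
If $\int\chi=1$, then $p(f)=\lim_{t\to0}p(f*\chi_t)$ and $p(f*\chi_t)\le t^{-s}\|f\|_{L^1}p(\chi)$. This proves the first claim.

Now fix $k>s\geq0$. Choose $\chi$ with $\int\chi=1$ whose moments of orders $1,\dots,k-1$ in exponential coordinates vanish. Define $C^l$-norms by right invariant vector fields, which commute with $f\mapsto f*\chi_t$. By Taylor's formula,
\[
\|f-f*\chi_t\|_{C^l}\le C_l\,t^k\|f\|_{C^{l+k}}\qquad(t\le1)
\]
for $f$ supported in a fixed compact set. Put $a=1+\|\chi\|_{L^1}$ and choose $\varepsilon>0$ with $a\varepsilon^{k-s}<1$. Let $f^{(0)}=f$ and $f^{(i+1)}=f^{(i)}-f^{(i)}*\chi_{\varepsilon^i}$. As $\sum\varepsilon^i<\infty$, the supports stay in a compact set depending only on $\Omega$. Moreover,
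\[
\|f^{(i+1)}\|_{C^l}\le C_l\varepsilon^{ik}\|f^{(i)}\|_{C^{l+k}}\le C_l(a\varepsilon^k)^i\|f\|_{C^{l+k}} .
\]
Hence $f=\sum_if^{(i)}*\chi_{\varepsilon^i}$ in $C_c^\infty(U)$, and
$p(f)\le\sum_i\|f^{(i)}\|_{L^1}\varepsilon^{-is}p(\chi)\le C_\Omega\|f\|_{C^k}p(\chi)$.
\end{proof}

\section{Lowest weight distributions}

In Sections \ref{sec:levi}--\ref{sec:limit} we fix $\pi$, $u$, $\xi$ and $j$ as in Theorem~\ref{thm:dichotomy}, drop the index $j$, and put $s=\Re\xi(H)$. Passing to a component, we may assume that $u$ is $M$-isotypic. Let $L,U,U_-$ be the connected subgroups corresponding to $\mf l$, $\mf u$ and the opposite algebra $\mf u_-$, and let $K_L=K\cap L$. The dilations of $U$ are the conjugations by $e^{(\log t)H}$.

\subsection{The Levi module}\label{sec:levi}
Let $\mc J=\pi(C_c^\infty(L))u$. This non-zero space of distribution vectors is stable under $L$ and $\mf l$. Its elements are $U_-$-invariant, and $H$ acts on them by $\xi(H)$.

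Multiplication $U\times L\times U_-\to G$ is an open embedding and $u$ is $U_-$-invariant. Hence, for $v\in\mc J$ and $f\in C_c^\infty(U)$, we have $\pi(f)v=\pi(\tilde f)u$ with $\tilde f\in C_c^\infty(G)$ depending continuously on $f$. So $\pi(f)v$ is a smooth vector. From
\[
\pi(f_t)v=t^{-\xi(H)}\pi(e^{(\log t)H})\pi(f)v
\]
we see that $f\mapsto\|\pi(f)v\|$ is an $s$-homogeneous seminorm. It is non-zero if $v\ne0$. Lemma~\ref{la:seminorm} gives $s\ge0$, which is the first assertion of Theorem~\ref{thm:dichotomy}.

With $\chi$ from that lemma we define a $K_L$-invariant inner product on $\mc J$ by
\[
(v,w)=\int_{K_L}\langle\pi(\chi)\pi(g)v,\pi(\chi)\pi(g)w\rangle\,dg,\qquad |v|^2=(v,v).
\]
Applying the lemma to the $K_L$-conjugates of $\chi$ and to $f$, we obtain
\begin{equation}\label{eq:norm}
C^{-1}|v|\le\|\pi(\chi)v\|\le C|v|,\qquad\|\pi(f)v\|\le C_\Omega\|f\|_{C^k}|v| .
\end{equation}

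Let $Z_a$ be a basis of $\mf l$. For $Y\in\mf g$ and $x\in U$ let $\sum_ap_{Y,a}(x)Z_a$ be the $\mf l$-component of $\Ad(x^{-1})Y$. In the formula $Y\pi(f)v=\int f(x)\pi(x)(\Ad(x^{-1})Y)v\,dx$ the $\mf u_-$-component kills $v$, and the $\mf u$-component can be integrated by parts. Therefore
\begin{equation}\label{eq:commute}
Y\pi(f)v=\pi(D_Yf)v+\sum_a\pi(p_{Y,a}f)Z_av ,
\end{equation}
where $D_Y$ is a first order differential operator independent of $v$. For $Y=Z\in\mf l$ the sum equals $\pi(f)Zv$. Since $Z$ is skew-symmetric on smooth vectors, \eqref{eq:norm} yields
\begin{equation}\label{eq:skew}
|(Zv,w)+(v,Zw)|\le C\|Z\|\,|v|\,|w|\qquad(Z\in\mf l,\ v,w\in\mc J).
\end{equation}

\subsection{High frequency vectors}
\begin{lemma}\label{la:high}
If $u$ generates an infinite dimensional $\mf l$-module, there are $0\ne\eta\in\mf s$, numbers $T_k\to\infty$ and $v_k\in\mc J$ with $|v_k|=1$ such that
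\[
|T_k^{-1}Zv_k-iB(\eta,Z)v_k|\to0\qquad\text{for all }Z\in\mf l .
\]
\end{lemma}
\begin{proof}
Since $L=K_LA(N_-\cap L)$, we have $\mc J=\pi(C^\infty(K_L))u$. So the $K_L$-isotypic components of $\mc J$ are finite dimensional. Infinitely many of them are non-zero, as otherwise $\mc J$ would be finite dimensional and contain $u$.

Let $K_a$ and $P_a$ be orthonormal bases of the two summands of the Cartan decomposition of $\mf l$, and let $\Delta=-\sum K_a^2$. Modulo the left ideal generated by $\mf n_-\cap\mf l$, the Casimir element $\sum P_a^2+\Delta$ equals that of $\mf m$ plus a polynomial in $\mf a$. Hence it acts by a scalar $c$ on $u$, and thus on $\mc J$.

Let $\mc J[x,y]$ be the sum of the eigenspaces of $\sqrt\Delta$ with eigenvalue in $[x,y]$. For $v\in\mc J[0,T]$ we have $\sum|K_av|^2\le T^2|v|^2$, and by \eqref{eq:skew}
\[
\sum|P_av|^2\le(T^2+|c|)|v|^2+C|v|\sum|P_av| .
\]
Thus $|Zv|\le C\|Z\|(1+T)|v|$. Furthermore, $\mf l$ maps $\mc J[x,y]$ into $\mc J[x-C,y+C]$, because tensoring a $K_L$-type with $\mf l_\C$ changes its highest weight by a bounded amount.

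Choose eigenvalues $T_k\to\infty$ of $\sqrt\Delta$. Consider the bounded sequences $(w_k)$ with $w_k\in\mc J[T_k-x,T_k+x]$ for some $x$ independent of $k$. Equip them with the limit of $(w_k,w_k')$ along a free ultrafilter, and let $\mc K\ne0$ be the Hausdorff completion. By the preceding estimates, $\hat Z(w_k)=((iT_k)^{-1}Zw_k)$ defines a bounded operator on $\mc K$. These operators are self-adjoint by \eqref{eq:skew}. They commute, since $T_k^{-2}[Z,Z']w_k\to0$, and $\sum\hat K_a^2=1$. So their joint spectrum contains a non-zero functional $B(\eta,\cdot)$ with $\eta\in\mf l$. Taking suitable terms of approximate joint eigenvectors gives the $v_k$, after passing to a subsequence of the $T_k$.

Finally, the orthogonal complement $\mf c$ of $\mf s$ in $\mf l$ is an ideal contained in $\mf m\oplus\mf a$. For $Z\in\mf c$, the characteristic polynomial of $Z$ on the span of $\pi(MA)u$ annihilates $\mc J$, because $Z$ commutes with $\mf s$. Thus $\hat Z$ is nilpotent, hence zero, and $\eta\in\mf s$.
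\end{proof}

\subsection{The high frequency limit}\label{sec:limit}
\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Take $\eta,T_k,v_k$ from Lemma~\ref{la:high}. By \eqref{eq:norm} we may pass to a subsequence along which
\[
Q(f,g)=\lim_k\langle\pi(f)v_k,\pi(g)v_k\rangle
\]
exists for all $f,g\in C_c^\infty(U)$. Then $Q(f,f)^{1/2}$ is an $s$-homogeneous seminorm and $Q(\chi,\chi)>0$. By the kernel theorem and left invariance, $Q$ has kernel $\Phi(y^{-1}x)$ for a non-zero distribution $\Phi$ on $U$. That is, $Q(f,g)=\Phi(g^**f)$ with $g^*(x)=\overline{g(x^{-1})}$.

For $Y\in\mf g$ put $b_Y(x)=B(\Ad(x)\eta,Y)=\sum_ap_{Y,a}(x)B(\eta,Z_a)$. By \eqref{eq:norm} and \eqref{eq:commute},
\[
\|T_k^{-1}Y\pi(f)v_k-i\pi(b_Yf)v_k\|\to0 .
\]
Skew-symmetry of $Y$ gives $Q(b_Yf,g)=Q(f,b_Yg)$. In the coordinates $y$ and $z=y^{-1}x$ this reads $(b_Y(yz)-b_Y(y))\Phi(z)=0$. The left side is smooth in $y$, so we may set $y=e$. Thus $\Phi$ is annihilated by the components of the map $z\mapsto\Ad(z)\eta-\eta$. This map has constant rank, and its zero set is the stabilizer $U_\eta$. Consequently $\Phi(f)=\Phi_0(f|_{U_\eta})$ for a non-zero distribution $\Phi_0$ on $U_\eta$.

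As $[H,\eta]=0$, the group $U_\eta$ is stable under dilations. Let $\mf v$ be a graded complement of its Lie algebra in $\mf u$, and put
\[
d=\tr(\ad H|_{\mf v})=\tr(\ad H|_{[\eta,\mf u]})\ge2\kappa_j .
\]
The map $\mf v\times U_\eta\to U$, $(X,z)\mapsto e^Xz$, commutes with dilations and is a local diffeomorphism at the origin. It is therefore a diffeomorphism with constant Jacobian, which we normalize to be $1$. For $f(e^Xz)=h(X)g(z)$ we get
\[
Q(f,f)=\|h\|_{L^2}^2\,\Phi_0(g^**g).
\]
Hence $p(g)=\Phi_0(g^**g)^{1/2}$ is a continuous left invariant seminorm on $C_c^\infty(U_\eta)$. It is non-zero, since the functions $g^**g$ span a dense subspace. Because $\|h_t\|_{L^2}^2=t^{-d}\|h\|_{L^2}^2$, it is $(s-d/2)$-homogeneous. Lemma~\ref{la:seminorm} gives $s\ge d/2\ge\kappa_j$.
\end{proof}

\begin{proposition}\label{prop:gapweight}
$\theta$ is a gap weight.
\end{proposition}
\begin{proof}
Let $u$ be a lowest weight distribution of weight $\xi$ in a non-trivial irreducible unitary representation. Call $j$ \emph{finite} if $u$ generates a finite dimensional $\mf l_j$-module. If $j$ is finite and $i\ne j$, every $0\ne E\in\mf g_{\alpha_i}$ lies in an $\mf{sl}_2$-triple $(E,\alpha_i^\vee,E_-)$ in $\mf l_j$ with $E_-u=0$. Hence $\xi(\alpha_i^\vee)$ is a non-positive integer, and if it is zero, then $Eu=0$.

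Suppose two indices are finite. Then this applies to all $i$, and $\Re\xi(H_1)\ge0$ forces $\xi(\alpha_i^\vee)=0$ for all $i$. So $u$ is killed by $\mf n$ and $\mf n_-$ and is $G$-invariant, which is impossible.

Thus at most one index is finite. For every other index $i$ we have $\Re\xi(H_i)\ge\kappa_i$ by Theorem~\ref{thm:dichotomy}. If $j$ is finite, \eqref{eq:proj} gives
\[
\kappa_i\le\Re\xi(H_i)\le\frac{\langle H_i,H_j\rangle}{\langle H_j,H_j\rangle}\Re\xi(H_j)\qquad(i\ne j),
\]
that is, $\Re\xi(H_j)\ge\kappa_j'$.
\end{proof}

\subsection{The value of $\theta$}
In types $B_n$, $C_n$ and $BC_n$ let $a,b,c$ be the multiplicities of $e_1-e_2$, $2e_1$, $e_1$, and put $\ell=a(n-2)+2b+c/2$. Let $\tilde H_j=(1,\dots,1,0,\dots,0)$ with $j$ ones, a positive multiple of $H_j$. In the other types let $m$ be the multiplicity of the long roots, and in type $F_4$ let $m'$ be that of the short roots.

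\begin{proposition}\label{prop:table}
The form $\theta$ is given by the following table, where $o$ is the branch node of the Dynkin diagram.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
A_n&\theta(H_j)=\frac m2\min(j,n+1-j)\\
B_n&\theta(\tilde H_j)=\min(aj,\ell)\\
C_n,\ BC_n&\theta(\tilde H_j)=\min(aj/2,\ell)\\
D_n\ (n\ge4),\ E_6,\ E_7,\ E_8&\theta=m\varpi_o\\
F_4&\theta=\frac12(4m+m')\alpha_1+\frac12(2m+m')(3\alpha_2+4\alpha_3+2\alpha_4)\\
G_2&\theta=m(2\alpha_1+\frac43\alpha_2)
\end{array}
\]
In particular $\theta=\frac a2(e_1+\dots+e_n)$ for $Sp_{2n}(\R)$, $SU(n,q)$, $Sp(n,q)$ and $SO^*(2r)$ with $r\ge5$, where $a=1,2,4,4$ respectively.
\end{proposition}
\begin{proof}
The trace in \eqref{eq:theta} is lower semicontinuous in $\eta$ and invariant under scaling and conjugation by $L$. After conjugation,  $\eta$ has a non-zero component in $\mf g_\beta$, where $\beta$ is the highest root of an irreducible component of $\Sigma_j$. This component is the limit of $e^{-2t}\Ad(e^{t\beta^\vee})\eta$ as $t\to\infty$. For any $\beta\in\Sigma_j$ and $0\ne\eta\in\mf g_\beta$, $\mf{sl}_2$-theory shows that half the trace equals
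\[
w_\beta(H_j)=\frac12\sum_{\alpha\in\Sigma^+,\ \alpha(\beta^\vee)>0}\min(\alpha(\beta^\vee),2)\,m_\alpha\,\alpha(H_j).
\]
So $\kappa_j$ is the minimum of $w_\beta(H_j)$, with $\beta$ running over one longest root in each component of $\Sigma_j$. If $\kappa=\sum\kappa_j\alpha_j$ is dominant, then $\kappa_j'\ge\kappa_j$ by \eqref{eq:proj}, and $\theta=\kappa$.

\emph{Type $A$.} The components to the left and right of $j$, when present, give $\frac m2(n+1-j)$ and $\frac m2j$. The resulting $\kappa$ is dominant.

\emph{Types $B$, $C$, $BC$.} We compute $\kappa_j,\kappa_j'$ with $\tilde H_j$ in place of $H_j$. For $j\ge2$ the root $e_1-e_2$ gives $\frac12(2a(n-j)+c+2a(j-2)+4b)=\ell$. For $j<n$ the component of $\alpha_n$ gives $\sigma j$, where $\sigma=a$ in type $B$ and $\sigma=a/2$ otherwise. Hence $\kappa_1=\sigma$, $\kappa_n=\ell$, and $\kappa_j=\min(\sigma j,\ell)$ in between. From $\kappa_j'=\max_{i\ne j}\kappa_ij/\min(i,j)$ we get $\kappa_1'=\ell$, $\kappa_n'=\sigma n$, and $\kappa_j'\ge\ell$ in between.

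\emph{Types $D$, $E$.} Normalize $m=1$ and $\|\alpha\|^2=2$, and put
\[
\varphi_k=\frac14\sum_{\alpha\in\Sigma^+\setminus\{\alpha_k\}}\langle\alpha,\alpha_k\rangle^2\alpha .
\]
Then $w_{\alpha_k}(H_j)=\varphi_k(H_j)$ for $j\ne k$. The vector $\varphi_k$ is fixed by the reflections at $k$ and at all nodes not adjacent to $k$. So $\varphi_k=\sum_lc_{kl}\varpi_l$, summed over the neighbours $l$ of $k$.

Let $k,l$ be adjacent. For a root $\alpha$ outside the span of $\alpha_k,\alpha_l$, one of $\langle\alpha,\alpha_k\rangle$, $\langle\alpha,\alpha_l\rangle$, $\langle\alpha,\alpha_k+\alpha_l\rangle$ vanishes. Hence only $\alpha_k,\alpha_l,\alpha_k+\alpha_l$ contribute to $c_{kl}+c_{lk}$, which equals $\frac32$. For $j\neq k,l$ the roots $\alpha_k,\alpha_l$ are conjugate under the stabilizer of $H_j$, so $\varphi_l-\varphi_k$ lies in their span. Pairing with both roots gives
\[
\varphi_l-\varphi_k=(1-c_{kl})\alpha_k+(\tfrac12-c_{kl})\alpha_l .
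\]
Pairing this with another neighbour $\alpha_{l'}$ of $\alpha_k$ gives $c_{kl}+c_{kl'}=1$. Therefore $c_{ol}=\frac12$ for the three neighbours of $o$, and $c_{kl}$ drops by $\frac12$ with each step outwards. So $\varphi_o=\varpi_o-\frac12\alpha_o$, $\varphi_l=\varpi_o$ for the neighbours of $o$, and $\varphi_k\ge\varpi_o$ for all $k\ne o$. Thus $\kappa=\varpi_o$.

\emph{Type $F_4$.} The list of positive roots gives
\begin{gather*}
2w_{\alpha_2}(H_1)=4m+m',\qquad(2w_{\alpha_1}(H_j))_{j=2,3,4}=(2m+m')(3,4,2),\\
(2w_{\alpha_4}(H_j))_{j=1,2,3}=(2m+m')(2,4,6).
\end{gather*}
This determines $\kappa$. The choices $i=2,4,4,2$ show that $\kappa_j'\ge\kappa_j$ for $j=1,2,3,4$.

\emph{Type $G_2$.} One finds $(\kappa_1,\kappa_2)=m(2,\frac32)$ and $(\kappa_1',\kappa_2')=m(3,\frac43)$.
\end{proof}

\begin{remark}\label{rem:minimal}
By Propositions \ref{prop:decay} and \ref{prop:gapweight}, $K$-finite coefficients of non-trivial irreducible unitary representations are $O((1+\|H\|)^de^{-\theta(H)})$. For complex $G$ not of type $A$, and for split $G$ of type $D$ or $E$, the table shows that $\rho-\theta$ is the parameter of the spherical minimal representation (see \cite{Jos,GS}). In these cases $\theta$ is the largest gap weight. For type $A$ this follows from Theorem~\ref{thm:sharp}.
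\end{remark}

\section{Extremal resonances}

Let $F=\Q(\sqrt2)$ if $G$ is a real form and $F=\Q(\sqrt[3]2)$ if $G$ is complex. Let $v_0$ be the place with $\sqrt2>0$, respectively the complex place, and let $v_1$ be the other archimedean place. We use $F$-groups which give $G$ at $v_0$ and a compact group $G^c$ at $v_1$. Their torsion-free arithmetic subgroups project to cocompact lattices in $G$.

\subsection{Theta distributions}
Let $(x,y)_F$ be the quaternion algebra with $\mathbf i^2=x$ and $\mathbf j^2=y$. Each algebra $D$ below carries its standard involution, in the third row the tensor product of the two standard involutions. We take the special unitary group of $h(x,y)=\sum\bar x_ka_ky_k$ on $V=D^r$.
\[
\begin{array}{l|l|l|l|l}
G&D&a_k&\iota&G^c\\\hline
SL_r(\R)&F(\sqrt[4]2)&1&\sqrt[4]2&SU(r)\\
SL_r(\C)&F(i)&1&i&SU(r)\\
SL_r(\mathbb H)&(-1,-1)_F\otimes F(\sqrt[4]2)&1&\sqrt[4]2&SU(2r)\\
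Sp_{2r}(\R)&(\sqrt2,-1)_F&1&\mathbf i&Sp(r)\\
SU(n,q)&F(i)&-\sqrt2\ (k\le n),\ 1\ (k>n)&i&SU(r)\\
Sp(n,q)&(-1,-1)_F&-\sqrt2\ (k\le n),\ 1\ (k>n)&\mathbf i&Sp(r)\\
SO^*(2r)&(-1,-\sqrt2)_F&\mathbf i&1&SO(2r)
\end{array}
\]
This group preserves the rational symplectic form $\tr_{D/\Q}(\iota h(x,y))$. Write $V\otimes_\Q\R=V_0\oplus V_1$ according to the two places. Let $\omega$ denote the Weil representations, and $\mc S_0,\mc S_1$ the Schwartz spaces belonging to $V_0,V_1$.

In the first four rows, $E=F(\iota)$ splits at $v_0$ and is complex at $v_1$. The two eigenspaces of right multiplication by $\iota$ on $V_0$ are $G$-stable Lagrangians. One of them is the defining representation $\mc Y$ of $G$. So $G$ lifts to the metaplectic group and acts on $\mc S_0=\mc S(\mc Y)$ by $\psi\mapsto\psi\circ g^{-1}$.

In general a connected subgroup of a symplectic group lifts if the complex determinant on its maximal compact subgroup is the square of a character. This determinant is trivial for $Sp(n,q)$ and all $G^c$. It is an even power of $\det k_1$ on $S(U(n)\times U(q))\ni(k_1,k_2)$, and an even power of $\det$ on $U(r)\subset SO^*(2r)$. So $G\times G^c$ lifts in all rows.

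Let $\phi_1\in\mc S_1$ be the Gaussian of a maximal compact subgroup of $Sp(V_1)$ which contains $G^c$. In the first four rows we require this subgroup to contain also the circle of norm one elements of $E_{v_1}$, acting on the right. Then $\phi_1$ is fixed by $G^c$.

\begin{lemma}\label{la:theta}
For every $0\ne\psi\in\mc S_0$ there are a lattice $\G$ and a $\G$-invariant $T\in\mc S_0'$ with $T(\psi)\ne0$. In the first four rows one can arrange that $|z|^{d/2}T(zy)=cT(y)$, where $d=\dim_\R\mc Y$, $|c|=1$, and $z\in F_{v_0}^\times$ has $|z|\ne1$.
\end{lemma}
\begin{proof}
In a Schr\"odinger model $\mc S(\R^l)$ defined over $\Q$, the function $\psi\otimes\phi_1$ is non-zero at some rational point $x$. For large $k\in\mathbb N$ its sum over $x+k\mathbb Z^l$ is non-zero. The functional $\tilde T$ given by this sum is fixed by a finite index subgroup of the metaplectic preimage of $Sp_{2l}(\mathbb Z)$ (\cite{Wei}, see also \cite[Ch.~VIII]{BW}). It is therefore fixed by a torsion-free arithmetic subgroup of $G\times G^c$. Put $T=\tilde T(\,\cdot\otimes\phi_1)$.

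In the first four rows, Dirichlet's theorem gives a unit of $E$ of infinite order and relative norm one. Right multiplication by it is symplectic, and after passing to a power, a lift of it fixes $\tilde T$. It multiplies $\phi_1$ by a phase and acts on $\mc Y$ by a scalar $z$. As it is not a root of unity, $|z|\ne1$.
\end{proof}

\begin{proposition}\label{prop:split}
For $G=SL_{n+1}(\mathbb K)$, $\mathbb K=\R,\C,\mathbb H$, some $\G$ has a scalar resonance with real part $-\theta$. For $Sp_{2n}(\R)$ the same holds with $-2\theta$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{la:theta} to a radial $\psi\in C_c^\infty(\mc Y\setminus\{0\})$. Averaging $T$ over the scalars of modulus one in $F_{v_0}$, we may assume $z>0$. A Fourier series in $\log\|y\|$ then decomposes $T$ on $\mc Y\setminus\{0\}$ into $\G$-invariant homogeneous distributions $T_t$ of degrees $-d/2+it$ with $t\in\R$. Choose $t$ with $T_t(\psi)\ne0$. The function
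\[
f(g)=\int_{\|y\|=1}T_t(gy)\,dy=\int_{\|y\|=1}T_t(y)\,\|g^{-1}y\|^{-d/2-it}\,dy
\]
is smooth on $\G\backslash G/K$, and $f(e)\ne0$. The unit sphere is the $K$-orbit of a highest weight vector of weight $e_1$. Hence the kernel in the second integral is the Poisson kernel with parameter $(d/2+it)e_1-\rho$, and $\rho-(d/2+it)e_1\in-\sigma_Q=\sigma_Q$.

For $SL_{n+1}(\mathbb K)$ we have $m=\dim_\R\mathbb K$, $d=m(n+1)$ and $\rho=\frac m2(n,n-2,\dots,-n)$. The real part of our parameter is $\frac m2(0,n-1,n-3,\dots,1-n)$, whose dominant rearrangement is $\rho-\theta$. For $Sp_{2n}(\R)$ it is $(0,n-1,\dots,1)$, with dominant rearrangement $\rho-2\theta$. Now apply \eqref{eq:quantum}.
\end{proof}

\begin{proposition}\label{prop:compact}
For $G=SU(n,q)$, $Sp(n,q)$, or $SO^*(2r)$ with $r\ge5$, there are $\G$ and a character $\tau$ of $M$ such that $-\theta$ is a first band resonance of $\mathbf X^\tau$. For $Sp(n,q)$ and $SO^*(4n)$ the character is trivial.
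\end{proposition}
\begin{proof}
Here $V_0=\mathbb K^r$ with $\dim_\R\mathbb K=a$. Let $V^-$ be the sum of the $\mf a$-weight spaces of weights $-e_1,\dots,-e_n$, and let $V^0$ be the zero weight space. Then $V^-$ is isotropic and stable under $MAN_-$. The group $N_-$ acts unipotently on $V^-$ and trivially on $(V^-)^\perp/V^-\cong V^0$.

Use the mixed model of $\omega$ on functions from $V^-$ to the Weil representation of $V^0$. Let $\phi_\infty$ be the constant function whose value is a Gaussian adapted to the action of $M$ on $V^0$. This tempered distribution is $N_-$-invariant, transforms by a character under $M$, and satisfies
\[
\omega(e^H)\phi_\infty=|\det(e^H|_{V^-})|^{-1/2}\phi_\infty=e^{\theta(H)}\phi_\infty .
\]

We claim that $f\mapsto\omega(f)\phi_\infty$ maps $C_c^\infty(G)$ continuously into $\mc S_0$. Let $Y_k$ be a basis of $\mf g$. The quadratic Hamiltonians of the $Y_k$ have no common zero $w\ne0$. Otherwise $\mf gw$ would be isotropic, whereas by Witt's theorem it has codimension at most $3$ in $V_0$, and $\dim_\R V_0\ge8$. Hence $P=\sum Y_k^2$ acts by a globally elliptic operator in the sense of \cite[Ch.~IV]{Shu}. All $\omega(P)^l\omega(f)\phi_\infty=\omega(P^lf)\phi_\infty$ lie in one fixed Sobolev space of the harmonic oscillator and depend continuously on $f$. Global elliptic regularity proves the claim.

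Choose $f_0$ with $\psi=\omega(f_0)\phi_\infty\ne0$ and take $\G,T$ from Lemma~\ref{la:theta}. Then $u(f)=T(\omega(f)\phi_\infty)$ is a non-zero left $\G$-invariant distribution on $G$. Under right translation by $MAN_-$ it transforms like $\phi_\infty$. By Proposition~\ref{prop:HWW}(3) it is a first band state of $-\theta$. For $Sp(n,q)$ and $SO^*(4n)$ the group $M$ is $Sp(1)^n\times Sp(q-n)$, respectively $Sp(1)^n$, and has no non-trivial characters.
\end{proof}

\subsection{Orthogonal groups}
\begin{proposition}\label{prop:orth}
Let $G$ be as in Theorem~\ref{thm:sharp}(3) and $H=\sum_{j\le r/2-2}H_j$. Let $S$ be the supremum of $\Re\lambda(H)$ over all $\G$ and all non-zero scalar resonances. Then $S\ge-\theta(H)$.
\end{proposition}
\begin{proof}
Consider the form $h=\sum_{i\le q}x_i^2-\sqrt2\sum_{i>q}x_i^2$ on $F^r$, or $h=\sum x_i^2$ in the complex case. Let $\G$ be a torsion-free finite index subgroup of its integral isometries in $G$. Let $x_0$ be the first basis vector and $\mc Q=Gx_0$ the quadric $h=1$. For $k\in\mathbb N$ put $\G_k=\{\gamma\in\G\mid\gamma x_0\equiv x_0\bmod k\}$. The covolume of $\G_k$ tends to infinity. The stabilizer of $x_0$ in $\G_k$ is independent of $k$ and cocompact in $G_{x_0}$.

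By Proposition~\ref{prop:table}, $\theta(H)=m\sum_ie_i(H)$. The flow $e^{tH}$ fixes some $y_0\in\mc Q$, and projection to $y_0^\perp$ linearizes it near $y_0$. Its unstable Jacobian there is $e^{t\theta(H)}$. Choose a $K$-invariant $0\le f\in C_c(\mc Q)$ with $f(y_0)>0$. Then
\[
I(t):=\int_{\mc Q}f(e^{-tH}y)f(y)\,dy\ge c\,e^{-t\theta(H)}\qquad(t\ge0)
\]
with $c>0$.

Define $f_k(g)=\sum_{x\in\G_kx_0}f(g^{-1}x)$ on $\G_k\backslash G/K$. For distinct $x,x'\in\G_kx_0$, the number $h(x-x')$ is a non-zero integer of $F$ divisible by $k^2$, and it is at most $4$ at $v_1$. So its size at $v_0$ tends to infinity with $k$, uniformly in $x,x'$. For fixed $t$ and large $k$, only diagonal terms therefore contribute to $f_k(ge^{tH})f_k(g)$. Unfolding gives
\[
\langle R(e^{tH})f_k,f_k\rangle=c'I(t),\qquad\int f_k=c'\int_{\mc Q}f ,
\]
with $c'>0$ independent of $k$. In particular the projection of $f_k$ to the constants tends to zero in $L^2$.

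Expand $f_k$ in joint eigenfunctions. A component $f_{k,\nu}$ contributes $\phi_\nu(e^{tH})\|f_{k,\nu}\|^2$ to the correlation, where $\phi_\nu$ is the spherical function. For dominant $\Re\nu$ one has
\[
|\phi_\nu(e^{tH})|\le C(1+t)^de^{t(\Re\nu-\rho)(H)}
\]
with $C,d$ independent of $\nu$ \cite[Proposition~7.15]{Kna}. For non-constant components, $(\Re\nu-\rho)(H)\le S$ by \eqref{eq:quantum}. Letting $k\to\infty$ gives $I(t)\le C(1+t)^de^{tS}I(0)$. Letting $t\to\infty$ proves the claim.
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{thm:main}
Let $G$ be a connected simple Lie group with finite center and real rank at least two, $\G$ a torsion-free cocompact lattice, and $\tau$ a finite dimensional unitary representation of $M$. Let $\zeta$ be the form $\theta$ of \eqref{eq:theta}, or any other gap weight.
\begin{enumerate}
\item Every non-zero $\lambda\in\sigma_{\rm RT}(\mathbf X^\tau)$ satisfies $\Re\lambda\le-\zeta$.
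\item If $\Re\lambda\in\mc F-\zeta$, then every resonant state of $\lambda$ is in the first band.
\item If $\nu\in\sigma_Q\setminus W\rho$, then $\Re w\nu\le\rho-\zeta$ for all $w\in W$. In particular
\[
\Re\sigma_Q\subseteq\conv(W(\rho-\zeta))\cup W\rho .
\]
\end{enumerate}
\end{theorem}

With $\zeta$ the coordinatewise maximum of $\theta$ and $2\rho/p_K(G)$, parts (2) and (3) contain the corresponding statements of \cite[Theorem~5.1]{HWW} for these groups.

\begin{proof}
We first show that $\Re\lambda\le-\zeta$ whenever $\lambda$ has a resonant state $u\ne0$ with $\int_{\G\backslash G}u=0$. Apply operators $\mc U_{-\alpha}$, $\alpha\in\Sigma^+$, for as long as a non-zero result can be obtained. By Proposition~\ref{prop:HWW}(1) and (2) this process stops. It ends with a non-zero $N_-$-invariant state of some resonance $\lambda+\mu$ with $\mu\ge0$. Its mean is again zero, since derivatives have mean zero.

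The space $L^2(\G\backslash G)$ is a discrete sum of irreducible representations. So some component of this state has a non-zero projection to a non-trivial irreducible summand. The projection is a lowest weight distribution of weight $-\lambda-\mu$. Hence $\Re\lambda\le-\zeta-\mu\le-\zeta$.

If $\lambda\ne0$, every resonant state is a multiple of its own derivative $\mathbf X^\tau_Hu$ for suitable $H$, and so has mean zero. This proves (1).

If $u$ is not in the first band, then some $\mc U_{-\alpha}u$ is a non-zero state of mean zero. Thus $\Re\lambda+\zeta+\alpha\le0$ for a positive root $\alpha$, hence also for a simple root. This proves (2).

For (3) we may assume that $\Re\nu$ is dominant. By \eqref{eq:quantum} and (1), $\Re w\nu\le\Re\nu\le\rho-\zeta$. A dominant element that is $\le\rho-\zeta$ lies in $\conv(W(\rho-\zeta))$.

Finally, $\theta$ is a gap weight by Proposition~\ref{prop:gapweight}.
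\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:gap} and \ref{thm:sharp}]
Theorem~\ref{thm:gap} is part (1) with $\zeta=\theta$. For $Sp_{2n}(\R)$ we may take $\zeta=e_1+\dots+e_n=2\theta$ by Section~\ref{sec:gapweights}. The resonances in Theorem~\ref{thm:sharp}(1) and (2) are those of Propositions \ref{prop:split} and \ref{prop:compact}. For (3), Proposition~\ref{prop:orth} and Theorem~\ref{thm:gap} give non-zero scalar resonances with
\[
\sum_{j\le r/2-2}(\Re\lambda_k+\theta)(H_j)\to0 .
\]
All summands are non-positive, so each tends to zero.
\end{proof}

\begin{example}\label{ex:exceptional}
For $G=SO^*(4n)$ with $n\ge3$, Proposition~\ref{prop:compact} gives a lattice with the scalar first band resonance $\lambda=-\theta$. Here $\lambda+\rho=(4n-5,\dots,3,-1)$, so $\lambda\in\mc A$. The reflection in $2e_n$ sends $\rho-\theta$ to $\rho-\theta+2e_n\not\le\rho-\theta$. By Theorem~\ref{thm:main}(3), $\lambda\notin-\sigma_Q-\rho$ for any lattice. So the resonance at the apex of the optimal cone has no counterpart in the quantum spectrum.
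\end{example}

\end{document}
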